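\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rd}{\rho_{\rm dis}}
\newcommand{\rs}{\rho_{\rm sym}}
\newcommand{\rg}{\rho_{\rm gen}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Exact Coefficient in the Communication Lower Bound\\ for Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2009 Ballard, Demmel, Holtz and Schwartz \cite{BDHS} showed that a large class of dense and sparse matrix computations with $G$ multiplications must move at least $G/(8\sqrt M)-M$ words between slow memory and a fast memory of size $M$. Later work raised the coefficient of $G$ to $2/\sqrt M$ for matrix multiplication and LU, and to $\sqrt{2/M}$ for Cholesky. These values are optimal in the limit $M\to\infty$, but for a given $M$ they match no known algorithm.

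Here we find the exact coefficient for every sufficiently large $M$. When the two operand arrays are disjoint, it is $1/\rd(M)$, where
\[
\rd(M)=\max_{1\le p\le q}\frac{\min(pq,\;M-p-1)}{p+q}\le \frac{\sqrt M}{2}-\frac14+o(1).
\]
We give a similar exact formula for symmetric computations. For operand arrays that overlap arbitrarily, we obtain a coefficient larger than $1/\sqrt M$ that is optimal whenever $M=h^2+h$.

The bounds hold for dense and sparse matrices. Matching algorithms determine the leading term of the communication cost of classical dense matrix multiplication, symmetric rank-$k$ updates, LU and Cholesky for each such $M$.
\end{abstract}

\section{Introduction}

The time an algorithm spends moving data often exceeds the time it spends on arithmetic. We study this cost on a machine with an unbounded slow memory and a fast memory of $M$ words, where arithmetic can use only data in fast memory. The {\em bandwidth} cost $Q$ is the number of words loaded and stored. The {\em latency} cost is the number of messages that carry them.

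Hong and Kung \cite{HK} proved that classical $n$-by-$n$ matrix multiplication has $Q=\Omega(n^3/\sqrt M)$. Irony, Toledo and Tiskin \cite{ITT} derived this from the Loomis--Whitney inequality. Ballard, Demmel, Holtz and Schwartz \cite[Theorem 2]{BDHS} extended that argument to any computation that resembles three nested loops, dense or sparse, with arrays that may overlap. Their bound is
\begin{equation}\label{eq:old}
Q\ge \frac{G}{8\sqrt M}-M,
\end{equation}
where $G$ counts the inner-loop operations.

The coefficient of $G$ has since been improved for particular problems. For matrix multiplication, Dongarra et al.\ \cite{DPRSV} raised it to $\sqrt{27/(8M)}$. Smith, Lowery, Langou and van de Geijn \cite{SLLG} then reached $2/\sqrt M$; see also Kwasniewski et al.\ \cite{COSMA}. The same coefficient holds for LU \cite{Olivry,KwLU}. For the symmetric rank-$k$ update (SYRK) and Cholesky, Beaumont, Eyraud-Dubois, Langou and V\'erit\'e \cite{BELV} obtained $\sqrt{2/M}$, and Al Daas et al.\ \cite{ABGKRV} treated further symmetric kernels. In a different direction, Dinh et al.\ \cite{Dinh} use statistics of the sparsity pattern to strengthen the order of magnitude of the bound for sparse products.

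The coefficients $2/\sqrt M$ and $\sqrt{2/M}$ are attained only up to a factor that tends to 1 with $M$. For example, the matrix multiplication algorithm of \cite{DPRSV} uses $M=h^2+h+1$ words and has coefficient $2/h$. It therefore moves about $n^3/M$ more words than the lower bound requires. In \cite{COSMA} the gap is a factor $\sqrt M/(\sqrt{M+1}-1)$. Thus the leading term of $Q$ as $n\to\infty$, on a given machine, has been unknown. The Loomis--Whitney count cannot find it, because the count does not see the space that an algorithm needs for the operands passing through fast memory.

Here we close this gap for all $M$ above an absolute constant $M_0$. Our main result, Theorem~\ref{thm:main}, replaces (\ref{eq:old}) by
\[
Q\ge \frac{G}{\rho(M)}-2M-T .
\]
The function $\rho$ is explicit and depends on how the operand arrays overlap. The term $T$ counts the times a word changes role between result and operand. It is $0$ for matrix multiplication and at most $n^2$ for LU and Cholesky. For disjoint arrays, and for symmetric computations, the coefficient $1/\rho(M)$ is the best possible for every $M\ge M_0$. It improves the bounds of \cite{SLLG,Olivry,KwLU,BELV}, and shows that none of them is attainable for such $M$. For arbitrary overlap it is more than eight times the coefficient in (\ref{eq:old}), and is the best possible for infinitely many $M$.

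Section~\ref{sec:model} states the model and derives a first bound, valid for all $M$, by the method of \cite{SLLG}. Section~\ref{sec:exact} contains the new argument. It shows that an efficient execution must fill almost all of fast memory with one array, and then counts exactly what can be done in that state. Section~\ref{sec:cons} applies the theorem to standard problems and gives matching algorithms. Section~\ref{sec:open} summarizes attainability and lists what remains open, including the case $M<M_0$.

\section{Model and First Lower Bound}\label{sec:model}

We consider the computations of \cite{BDHS}. Let $a$, $b$ and $c$ be one-to-one maps from index pairs to addresses. For each $(i,j)$ in a set $S_C$ we must compute
\begin{equation}\label{eq:model}
Mem(c(i,j))=f_{ij}\bigl(g_{ijk}(Mem(a(i,k)),Mem(b(k,j)))\ \text{for } k\in S_{ij},\ \text{other arguments}\bigr).
\end{equation}
We identify the evaluation of $g_{ijk}$ with the {\em point} $(i,j,k)$, and let $G$ be the number of points. They may be evaluated in any order, subject to three assumptions.

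\begin{enumerate}
\item When $g_{ijk}$ is evaluated, fast memory holds its two operands and an accumulator for $c(i,j)$. As in \cite{SLLG}, this allows a fused multiply-add or a multiplication into a free word. We regard all partial results for $c(i,j)$ as one word, which is present whenever one of them is.
\item No word is created and discarded without memory traffic. That is, each maximal period that a word spends in fast memory includes a load or store of that word, or reaches the beginning or end of the execution. This is the ``no S2/D2'' hypothesis of \cite{BDHS}.
\item No word is an accumulator and an operand at the same moment. We let $T$ be the number of times a word in fast memory passes from one of these roles to the other.
\end{enumerate}
Assumption 3 is not made in \cite{BDHS}, but it holds in the applications there to matrix multiplication, triangular solves, LU and Cholesky. In these a result becomes an operand only when it is complete, so $T\le |S_C|$. At the end of this section we show what remains true without it.

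We distinguish three cases. The {\em general} case has no further restriction. In the {\em disjoint} case no address is both an $a(i,k)$ and a $b(k,j)$. In the {\em symmetric} case $b(k,j)=a(j,k)$ and all points have $i>j$; any evaluations with $i=j$ are left out of $G$.

\subsection{Schedules}

Introduce an {\em operand item} for each operand address and a separate {\em result item} for each $(i,j)\in S_C$. An execution gives a {\em schedule}: a sequence of sets of at most $M$ items, with each point assigned to a set that contains its items. A {\em period} of an item is a maximal run of sets containing it. By Assumptions 2 and 3, the total number $N$ of periods satisfies
\begin{equation}\label{eq:N}
N\le Q+2M+T.
\end{equation}
Paying for the role changes in this way is an instance of ``imposing reads and writes'' \cite{BDHS}. It remains to bound $G/N$ from above.

It is convenient to put the schedule in a normal form. Assume $G>0$, and concatenate infinitely many copies of the schedule, on disjoint indices and items. Start with a set $K_0$ of $M$ dummy operand items, which we count as $a$-items in the disjoint case. Whenever the current set of the schedule contains an absent item, load that item and evict one that is not in the current set. Make no other changes.

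This gives sets $K_0,K_1,\dots$ of exactly $M$ items, where {\em step} $t$ turns $K_{t-1}$ into $K_t$ by one load and one eviction. Each point has a {\em time} $t$ such that $K_t$ contains its items. Let $G(t)$ be the number of points with time at most $t$. Each copy takes at most $N$ steps, so
\begin{equation}\label{eq:growth}
G(t)\ge G\lfloor t/N\rfloor .
\end{equation}
The {\em segment} $(s,t]$ consists of the $G(t)-G(s)$ points with times in that range. Their items lie in $K_s\cup\dots\cup K_t$, which has at most $M+t-s$ elements.

\subsection{Counting the points in a segment}

\begin{lemma}[\cite{LW}]\label{lem:LW}
If a finite set $U\subset\mathbb Z^3$ meets $\ell_1,\ell_2,\ell_3$ lines in the three axis directions, then $|U|\le\sqrt{\ell_1\ell_2\ell_3}$.
\end{lemma}

We say that the items $a(i,k)$, $b(k,j)$ and $c(i,j)$ {\em carry} the lines $(i,\cdot,k)$, $(\cdot,j,k)$ and $(i,j,\cdot)$, of directions 1, 2 and 3 respectively. In the symmetric case, following \cite{ABGKR}, we add the mirror image $(j,i,k)$ of every point before applying Lemma~\ref{lem:LW}. Then $c(i,j)$ also carries $(j,i,\cdot)$.

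For a set $W$ of items define $v(W)=(v_1,v_2,v_3)$ as follows. In the disjoint case its entries are the numbers of $a$-items, $b$-items and result items, each divided by $M$. In the other two cases $v_1=v_2$ is the number of operand items divided by $2M$, and $v_3$ is the number of result items divided by $M$. In all cases $v_1+v_2+v_3=|W|/M$. Moreover, $W$ carries at most $m_dv_d$ lines of direction $d$, with $m_d$ as in the table below. The constants $\sigma$ and $\gamma$ are used in Section~\ref{sec:slices}.
\[
\begin{array}{l|cccc}
 & (m_1,m_2,m_3)&\kappa&\sigma&\gamma\\ \hline
\text{disjoint}&(M,M,M)&1&1&1/4\\
\text{symmetric}&(2M,2M,2M)&\sqrt2&1&1/2\\
\text{general}&(2M,2M,M)&2&2&1/4
\end{array}
\]
Put $F=\kappa M^{3/2}$. Apply Lemma~\ref{lem:LW} and then the arithmetic-geometric mean inequality. With $v=v(K_s\cup\dots\cup K_t)$, we get
\begin{equation}\label{eq:seg}
G(t)-G(s)\le F\sqrt{v_1v_2v_3}\le F\left(\frac{M+t-s}{3M}\right)^{3/2}.
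\end{equation}
As in \cite{SLLG}, take segments of $2M$ steps. Each has at most $F$ points, so (\ref{eq:growth}) gives $G/N\le F/(2M)=\kappa\sqrt M/2$. With (\ref{eq:N}), this yields our first bound.

\begin{proposition}\label{prop:first}
For every $M$, we have $Q\ge 2G/(\kappa\sqrt M)-2M-T$.
\end{proposition}

If Assumption 3 fails, split each word into up to three items, one for each of its roles. The result is a disjoint schedule with memory $3M$ and at most $3(Q+2M)$ periods. Hence $Q\ge 2G/\sqrt{27M}-2M$ under Assumptions 1 and 2 alone. This exceeds (\ref{eq:old}) whenever (\ref{eq:old}) is positive. Both of these bounds are routine adaptations of known arguments. Going further takes a different method.

\section{Exact Lower Bound}\label{sec:exact}

With $p$ and $q$ ranging over the integers, define
\begin{gather*}
\rd(M)=\max_{1\le p\le q}\frac{\min(pq,\;M-p-1)}{p+q},\qquad
\rs(M)=\max_{1\le p< q}\frac{\min\bigl(pq-\frac{p(p+1)}2,\;M-p-1\bigr)}{q},\\
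\rg(M)=2\rd(M+1).
\end{gather*}
We write $\rho$ for the value that belongs to the case at hand.

\begin{lemma}\label{lem:rho}
For integers $h\ge2$,
\[
\rd(h^2+h+1)=\frac h2,\qquad \rs\Bigl(\frac{h(h+1)}2\Bigr)=\frac{h-1}2,\qquad \rg(h^2+h)=h .
\]
In each case $\rho<\kappa\sqrt M/2$ and $\rho=(1-o(1))\kappa\sqrt M/2$. Moreover $\rd(M)\le\sqrt M/2-1/4+o(1)$.
\end{lemma}

\begin{proof}
In the definition of $\rd$, a positive numerator $e$ satisfies $q\ge e/p$. So the ratio is at most $\phi(p,e)=pe/(p^2+e)$, which increases with $e$ and is at most $\sqrt e/2$. Since $e\le M-2$, we get $\rd<\sqrt M/2$ and $\rg<\sqrt M$.

Let $M=h^2+h+1$, $p=h+r$ and $e'=M-p-1=h^2-r$. Then
\[
h(p^2+e')-2pe'=hr(r+1)+2r^2\ge0.
\]
So the ratio is at most $h/2$, with equality at $p=q=h$. This also gives the value of $\rg$.

For general $M$, if $p\ge\sqrt M-2M^{1/4}$, the ratio is at most $\sqrt{M-p}/2\le\sqrt M/2-1/4+o(1)$. Otherwise it is at most $\phi(p,M)\le M/(2\sqrt M+4)=\sqrt M/2-1+o(1)$.

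In the definition of $\rs$, the ratio is at most $\min((q-1)/2,M/q)<\sqrt{M/2}$. Let $M=h(h+1)/2$. The pair $(p,q)=(h-1,h)$ gives $(h-1)/2$. A larger ratio would need $q\ge h+1$ and $p>(h-1)/2$. But then $M-p-1<(h^2-1)/2\le q(h-1)/2$, a contradiction.

The asymptotic equalities follow from the special values, since each function is nondecreasing in $M$.
\end{proof}

We will show that $G\le\rho N$ for large $M$. The argument has three parts.
\begin{enumerate}
\item If a segment of $2M$ steps has nearly $F$ points, then at its midpoint one array occupies nearly all of fast memory.
\item While one array occupies nearly all of fast memory, at most $\rho$ points are evaluated per step, apart from boundary terms.
\item Leaving this state loses more than the boundary terms can gain.
\end{enumerate}
We measure the distance from this state by
\[
\mu(t)=1-\max_d v_d(K_t).
\]
For $s\ge M$ we measure the loss in the segment centered at $s$ by
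\[
\Lambda(s)=1-\frac{G(s+M)-G(s-M)}{F}\ \ge 0 .
\]

\subsection{Efficient segments keep one array in fast memory}

\begin{lemma}\label{lem:short}
A segment of $\ell\le2M$ steps that begins or ends at time $s$ has at most $F\cdot(\ell/M+\mu(s))/2$ points.
\end{lemma}

\begin{proof}
The set $W$ of items present during the segment contains $K_s$. So some coordinate $z$ of $v(W)$ is at least $1-\mu(s)$, and the other two sum to at most $1+\ell/M-z$. By (\ref{eq:seg}) there are at most $F\sqrt z\,(1+\ell/M-z)/2$ points. If $z\le1$ this gives the claim. If $z=1+y$ with $y>0$, then $\sqrt z\,(\ell/M-y)\le(1+y/2)(\ell/M-y)\le\ell/M$, because $\ell/M\le2$.
\end{proof}

We need the stability form of Lemma~\ref{lem:LW}, due to Ellis, Friedgut, Kindler and Yehudayoff. A {\em box} is a product of three finite sets of integers.

\begin{lemma}[\cite{EFKY}]\label{lem:EFKY}
There is an absolute constant $c_0$ such that if $|U|\ge(1-\delta)\sqrt{\ell_1\ell_2\ell_3}$ in Lemma~\ref{lem:LW}, then some box $B$ satisfies $|U\triangle B|\le c_0\delta|U|$.
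\end{lemma}

This lemma describes the set of points in an efficient segment, but not the order in which they are evaluated. We learn about the order by viewing ``evaluated by time $s$'' as a Boolean function on the box. The variance calculation below is in the spirit of \cite{FKN}.

\begin{lemma}\label{lem:rigid}
For every $\eps>0$ there is $\delta(\eps)\in(0,\eps]$, independent of $M$ and of the schedule, such that $\Lambda(s)\le\delta(\eps)$ implies $\mu(s)\le\eps$.
\end{lemma}

\begin{proof}
Suppose $\Lambda(s)\le\delta$. In this proof $o(1)$ tends to 0 with $\delta$, uniformly in everything else. Let $U$ be the segment $(s-M,s+M]$. In the symmetric case include the mirror images, each with the time of its original. Put $m=\sqrt{m_1m_2m_3}$ and $W=K_{s-M}\cup\dots\cup K_{s+M}$.

We have $(1-\delta)m\le|U|\le m$. The numbers $\ell_d/m_d$ have sum at most $|W|/M\le3$, and by Lemma~\ref{lem:LW} their product is at least $(1-\delta)^2$. Hence
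\[
\ell_d=(1+o(1))m_d,\qquad |W|=(3-o(1))M .
\]
By Lemma~\ref{lem:EFKY} there is a box $B$ with $|U\triangle B|=o(m)$. All but a fraction $o(1)$ of the lines of $B$ in direction $d$ meet $U$, so there are at most $(1+o(1))m_d$ of them. The product of these three numbers is $|B|^2=(1+o(1))m^2$. So $B$ has $(1+o(1))m_d$ lines in direction $d$.

Call a line {\em split} if it contains a point of $U$ with time at most $s$ and a point of $U$ with time greater than $s$. The item carrying a split line either lies in $K_s$, or is evicted and loaded again within the segment. At most $3M-|W|=o(M)$ items are of the second kind. So the fraction $L_d$ of the lines of $B$ in direction $d$ that are split satisfies
\begin{equation}\label{eq:split}
L_d\le v_d(K_s)+o(1).
\end{equation}

Give $B$ the uniform measure. Let $f$ be the indicator function on $B$ of the points of $U$ with time at most $s$, and let $p$ be its mean. On a split line the variance of $f$ is at most $1/4$. On any other line it is at most the fraction of the line that lies outside $U$. Averaged over the lines of direction $d$, the variance is thus at most $L_d/4+o(1)$. By Jensen's inequality, the average standard deviation is at most $L_d/2+o(1)$.

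Number the coordinates so that coordinate $d$ varies along direction $d$. Take the orthogonal decomposition $f=\sum_{S\subseteq\{1,2,3\}}f_S$, in which $f_S$ depends only on the coordinates in $S$ and has mean zero in each of them \cite{ES}. The average variance in direction $d$ equals $\sum_{S\ni d}\|f_S\|^2$. The function $f_{\{d\}}$ is the average of the centered restrictions of $f$ to the lines of direction $d$, so $\|f_{\{d\}}\|\le L_d/2+o(1)$. Therefore
\[
2p(1-p)=2\sum_{S\ne\emptyset}\|f_S\|^2
\le\sum_S|S|\,\|f_S\|^2+\sum_d\|f_{\{d\}}\|^2
\le\frac14\sum_d(L_d+L_d^2)+o(1).
\]
The numbers $v_d(K_s)$ sum to 1, and their squares sum to at most $1-\mu(s)$. So (\ref{eq:split}) gives $8p(1-p)\le2-\mu(s)+o(1)$, that is,
\begin{equation}\label{eq:mu}
\mu(s)\le8(p-\tfrac12)^2+o(1).
\end{equation}

Each half of the segment has at most $F(1+\mu(s))/2$ points by Lemma~\ref{lem:short}. By (\ref{eq:seg}) it also has at most $(2/3)^{3/2}F<0.55F$ points. Hence $|p-\frac12|\le\min(\mu(s)/2,\,1/20)+o(1)$. Substituting into (\ref{eq:mu}) gives $\mu(s)\le\mu(s)/5+o(1)$, so $\mu(s)=o(1)$.
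\end{proof}

\subsection{Counting while one array is kept}\label{sec:slices}

From now on $o(1)$ refers to $M\to\infty$. Suppose that result items fill almost all of fast memory. If they never changed, we could treat each value of $k$ separately. Its points would be limited by the number of result items, and that number would be limited by the space taken by its operands at their peak. This is the trade-off in the definition of $\rho$.

The difficulty is that result items do change, so one value of $k$ may use results that are absent at its peak. The next lemma bounds what can be gained in this way.

\begin{lemma}\label{lem:slices}
Let $M$ be sufficiently large. Suppose that each of $K_s,\dots,K_t$ has at most $M/100$ operand items, and that steps $s+1,\dots,t$ load at most $M/4$ result items. Let $N'$ be the number of periods of operand items in $K_s,\dots,K_t$. Let $\Gamma$ be the number of loads plus the number of evictions of result items in these steps. Then
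\[
G(t)-G(s)\le\rho N'+\rho\Gamma/4 .
\]
\end{lemma}

\begin{proof}
{\em Slices.} For each $k$ we form a graph $H_k$, called a {\em slice}. It has a vertex for each period of an item $a(i,k)$ and a vertex for each period of an item $b(k,j)$. In the symmetric case these are the same items, and we take them only once. Each point $(i,j,k)$ of the segment gives an edge, which joins the periods of its operands that contain its time.

The slices are simple graphs, and they are bipartite except in the symmetric case. So any $x$ vertices span at most $\gamma x^2$ edges. Each period gives at most $\sigma$ vertices in all the slices together. Put $\lambda=\rho/\sigma$. By Lemma~\ref{lem:rho}, $\lambda^2=(1+o(1))\gamma M$.

As long as some slice has a nonempty vertex set $S$ that meets at most $\lambda|S|$ edges, delete $S$ and those edges. Then discard the empty slices. Let $n_k$ and $e_k$ be the numbers of vertices and edges left in $H_k$. The deletions removed at most $\lambda$ edges per vertex, so it suffices to prove
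\begin{equation}\label{eq:goal}
\sum_k e_k\le\lambda\sum_k n_k+\rho\Gamma/4 .
\end{equation}
Now every nonempty vertex set $S$ meets more than $\lambda|S|$ edges. In particular, all degrees exceed $\lambda$, and $e_k>\lambda n_k$. The edges of a slice use distinct result items, so $e_k\le5M/4$. For large $M$ it follows that
\begin{equation}\label{eq:size}
n_k<\frac{5M}{4\lambda}<1.4\,\frac\lambda\gamma .
\end{equation}

{\em Peaks.} At a given time, a vertex is {\em unborn}, {\em alive} or {\em dead} according as its period lies ahead, contains that time, or has ended. Let $\omega_k$ be the largest number of items that give alive vertices of $H_k$ at one time. Fix a time $t_k$ at which this maximum is attained, and call it the {\em peak} of $H_k$. We claim that
\begin{equation}\label{eq:peak}
M-\omega_k\le\lambda n_k .
\end{equation}
Order the vertices by birth, breaking ties arbitrarily. All earlier neighbors of a vertex are alive when it is born. So it has at most $w$ of them, where $w=\omega_k-1$ in the disjoint and symmetric cases. In the general case we can take $w=\omega_k$, because the neighbors lie on one side of the bipartition and hence belong to distinct items.

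In the bipartite cases let $p=\min(w,\lfloor n_k/2\rfloor)$ and $q=n_k-p$. Then $e_k\le pq$. This is immediate if $n_k\le2w$. Otherwise the first $2w$ vertices span at most $w^2$ edges, and each later vertex adds at most $w$. Thus $pq>\lambda(p+q)$. By the definition of $\rd$, the other term of the minimum must be at most $\lambda(p+q)$. That term is $M-p-1$ in the disjoint case, and $M-p$ in the general case, where $\lambda=\rd(M+1)$. Since $p\le w$, this proves (\ref{eq:peak}).

In the symmetric case $\lambda n_k<e_k\le wn_k-w(w+1)/2$. The definition of $\rs$, with $(p,q)=(w,n_k)$, then gives (\ref{eq:peak}).

Let $u_k$ be the number of operand items in $K_{t_k}$ other than the $\omega_k$ items just counted. By (\ref{eq:peak}), $K_{t_k}$ has at most $\lambda n_k-u_k$ result items. Call an edge of $H_k$ {\em early} if the period of its result item, taken at the time of the edge, ends before $t_k$. Call it {\em late} if that period begins after $t_k$. Every other edge has its result item in $K_{t_k}$. So (\ref{eq:goal}) will follow from
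\begin{equation}\label{eq:stray}
\#\{\text{early or late edges}\}\le\sum_k u_k+\rho\Gamma/4 .
\end{equation}

{\em Hot and cold slices.} Put $\theta=\lambda/(8\gamma)$. A slice is {\em hot} when at least $\theta$ of its vertices are alive, and {\em cold} otherwise. At any time, the number of hot slices is at most
\begin{equation}\label{eq:hot}
\frac{\sigma M}{100\,\theta}=(0.08+o(1))\rho .
\end{equation}
When the last vertex of $H_k$ is born, all its neighbors are alive. Hence $\omega_k\ge\lambda/\sigma\ge\theta$, and $H_k$ is hot at its peak.

We claim that a cold slice cannot have both dead and unborn vertices. Suppose its set $D$ of dead vertices is nonempty, and put $y=\gamma|D|/\lambda$. Every neighbor of a dead vertex is dead or alive. The degree bound therefore gives $|D|+\theta>\lambda$, so $y>\gamma-1/8\ge1/8$. Counting the edges that meet $D$ gives $\lambda|D|<\gamma(|D|+\theta)^2$, that is, $y<(y+1/8)^2$. The convex function $(y+1/8)^2-y$ is negative at $y=1/8$ and at $y=0.7$. Hence $|D|>0.7\lambda/\gamma$. The same argument applies to a nonempty set of unborn vertices, and the two bounds together contradict (\ref{eq:size}).

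A slice that is cold before its peak must still have unborn vertices. We conclude:
\begin{equation}\label{eq:cold}
\text{if $H_k$ is cold at a time before $t_k$, then none of its vertices is dead at that time.}
\end{equation}
Likewise, a slice that is cold after its peak has no unborn vertices.

{\em Charging the early and late edges.} Put $r=\lceil\rho/8\rceil+1$. Consider an eviction that ends a period of a result item, and let $\tau$ be the last time of that period. The early edges that use this period belong to slices with $t_k>\tau$, at most one edge to a slice. List all slices with $t_k>\tau$ in order of their peaks, breaking ties arbitrarily. Charge to the eviction its early edges in the first $r$ slices of the list. If the list is longer, let $\tau'$ be the peak of the $r$-th slice, and also charge its early edges in the slices that are hot at $\tau'$.

Charge late edges to loads of result items by the same rule with time reversed. By (\ref{eq:hot}), each eviction or load is charged at most $r+(0.08+o(1))\rho\le\rho/4$ edges. So at most $\rho\Gamma/4$ edges are charged.

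Now take an uncharged early edge of $H_k$, with its times $\tau<\tau'\le t_k$. The slice is cold at $\tau'$, so $\tau'<t_k$. By (\ref{eq:cold}) no vertex of $H_k$ is dead at $\tau'$. Both ends of the edge were born by time $\tau$, so they are alive throughout $[\tau,\tau']$. In particular they are alive at the peaks of $r$ other slices, all earlier than $t_k$.

Let $E_k^-$ be the set of ends of the uncharged early edges of $H_k$. At the largest time $\tau'$ arising from these edges, all of $E_k^-$ is alive and $H_k$ is cold. So $|E_k^-|<\theta$, and the number of these edges is at most
\[
\gamma|E_k^-|^2\le\lambda|E_k^-|/8 .
\]
Define $E_k^+$ in the same way for the uncharged late edges. It satisfies the same bound, and each of its vertices is alive at the peaks of $r$ slices later than $t_k$.

Finally, count the pairs $(x,k')$ in which $x$ is a vertex alive at $t_{k'}$ whose item is counted in $u_{k'}$. There are at most $\sigma\sum_{k'}u_{k'}$ such pairs. The item of a vertex of $H_k$ gives vertices to at most one other slice. So each $x\in E_k^-$ lies in at least $r-1$ pairs with $t_{k'}<t_k$, and each $x\in E_k^+$ lies in at least $r-1$ pairs with $t_{k'}>t_k$. The number of uncharged early and late edges is therefore at most
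\[
\frac\lambda8\sum_k\bigl(|E_k^-|+|E_k^+|\bigr)\le\frac{\lambda\sigma}{8(r-1)}\sum_k u_k\le\sum_k u_k .
\]
This proves (\ref{eq:stray}).
\end{proof}

\begin{lemma}\label{lem:stretch}
Let $M$ be sufficiently large. If $\mu\le1/100$ throughout $[s,t]$, then
\[
G(t)-G(s)\le\rho(t-s)+\rho M(\mu(s)+\mu(t)).
\]
\end{lemma}

\begin{proof}
A step changes each $v_d(K_\tau)$ by at most $1/M$, so the same coordinate is the largest throughout $[s,t]$. In the general and symmetric cases it is $v_3$, because $v_1=v_2\le1/2$. In the disjoint case the three kinds of items play the same role in a schedule, so after permuting coordinates we may assume it is $v_3$. Thus $K_\tau$ has $\mu(\tau)M$ operand items.

Let $q$ be the number of result items loaded in the segment. Cut the segment after every $\lfloor M/4\rfloor$ such loads, and apply Lemma~\ref{lem:slices} to each piece. There are at most $5q/M$ cuts, and each adds at most $M/100$ operand periods. Summing over the pieces gives
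\[
\sum N'\le\mu(s)M+(t-s-q)+q/20,\qquad
\sum\Gamma=2q+(\mu(t)-\mu(s))M .
\]
The claim follows, since $1/20+1/2<1$.
\end{proof}

\subsection{Combining the two estimates}

Put $\eps_0=1/100$. With $\delta(\cdot)$ from Lemma~\ref{lem:rigid}, define the absolute constants
\[
\delta_0=\delta(\eps_0),\quad \eps_1=\delta_0/4,\quad\delta_1=\delta(\eps_1),\quad\eps_2=\delta_1/4,\quad\delta_2=\delta(\eps_2).
\]
Let $\xi=1-2\rho M/F$. By Lemma~\ref{lem:rho}, $\xi>0$ and $\xi\to0$. Choose $M_0$ so that, for $M\ge M_0$, Lemma~\ref{lem:stretch} holds and $\xi\le\delta_2$. Then $\xi\le\eps_2\le\eps_1/4$.

Suppose that $M\ge M_0$ and $G>\rho N$. By (\ref{eq:growth}), $G(t)-\rho t$ tends to infinity, so it has a minimum at some time $t_0$. Define
\[
X(t)=\frac{(G(t)-\rho t)-(G(t_0)-\rho t_0)}{F}.
\]
Then $X\ge0$, $X(t_0)=0$ and $X(t)\to\infty$. We use three facts.
\begin{enumerate}
\item[(a)] By definition, $X(s+M)=X(s-M)+\xi-\Lambda(s)$. In particular $\Lambda(s)\le X(s-M)+\xi$.
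\item[(b)] By Lemma~\ref{lem:short}, $X$ increases by at most $\mu(s)/2+\xi$ over a segment of at most $2M$ steps that begins or ends at $s$.
\item[(c)] By Lemma~\ref{lem:stretch}, if $\mu\le\eps_0$ throughout $[s,t]$, then $X(t)-X(s)\le(\mu(s)+\mu(t))/2$.
\end{enumerate}

First we show that $\mu$ is small soon after $t_0$. By (a), $\Lambda(t_0+M)\le\xi\le\delta_2$, so $\mu(t_0+M)\le\eps_2$. Apply (b) on both sides of $t_0+M$. This gives $X\le\eps_2+2\xi\le3\eps_2$ on $[t_0+M,t_0+3M]$. By (a) again, $\Lambda\le4\eps_2=\delta_1$ on $[t_0+2M,t_0+4M]$. So with $t_1=t_0+2M$ we have
\[
X(t_1)\le\eps_1,\qquad \mu\le\eps_1\ \text{ on }[t_1,t_1+2M].
\]

If $\mu\le\eps_0$ at all times after $t_1$, then $X$ is bounded by (c), which is impossible. So let $t^*$ be the first time after $t_1$ with $\mu(t^*)>\eps_0$. We have $t^*>t_1+2M$. Let $t_2$ be the last time in $[t_1,t^*-M]$ with $\mu(t_2)\le\eps_1$. By (c), $X(t_2)\le2\eps_1$.

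Divide $(t_2,t^*-M]$ into an initial segment of fewer than $2M$ steps, followed by segments of exactly $2M$ steps. By (b), $X\le3\eps_1$ at the end of the initial segment. At the midpoint of each later segment we have $\mu>\eps_1$, and hence $\Lambda>\delta_1\ge\xi$. By (a), $X$ decreases across each of these segments. Thus $X(t^*-M)\le3\eps_1$.

One more use of (a) gives $\Lambda(t^*)\le4\eps_1=\delta_0$. Then $\mu(t^*)\le\eps_0$ by Lemma~\ref{lem:rigid}, contrary to the choice of $t^*$. Therefore $G\le\rho N$. Together with (\ref{eq:N}), this establishes the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $M_0$ such that, for $M\ge M_0$, every execution of (\ref{eq:model}) under Assumptions 1--3 performs at least
\[
\frac{G}{\rho}-2M-T
\]
loads and stores. Here $\rho=\rg(M)$ in general, $\rho=\rd(M)$ in the disjoint case, and $\rho=\rs(M)$ in the symmetric case.
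\end{theorem}

As in \cite{BDHS}, a bandwidth bound also gives latency and parallel bounds. A message holds at most $M$ words. On a parallel machine we apply the theorem to each processor, with sends and receives as its stores and loads, and then average.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, at least $(G/\rho-T)/M-2$ messages are needed. If the evaluations are divided among $P$ processors, each with $M$ words of memory and each satisfying Assumptions 1--3, then some processor sends or receives at least $(G/\rho-T)/P-2M$ words.
\end{corollary}

\section{Consequences for BLAS, LU, and Cholesky}\label{sec:cons}

Throughout this section $M\ge M_0$ is fixed, and the constants in $O(\cdot)$ may depend on $M$. We consider classical algorithms, which perform the usual scalar multiplications, once each, in any order. The upper bounds use fused multiply-adds. They are small variations of known algorithms.

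\subsection{Matrix Multiplication}

A product of two distinct stored matrices falls in the disjoint case, with $T=0$. So $Q\ge G/\rd(M)-2M$ for any sparsity patterns. In the dense case this is exact to leading order.

\begin{corollary}\label{cor:mm}
The minimum bandwidth cost of $C=C+AB$, where $A$ is a dense $m$-by-$r$ matrix and $B$ is a dense $r$-by-$n$ matrix, is
\[
\frac{mnr}{\rd(M)}+O(mn+mr+nr).
\]
\end{corollary}

\begin{proof}
Only the upper bound remains. Let $(p,q)$ attain the maximum in $\rd(M)$, and let $e=\min(pq,M-p-1)$. The set
\[
Y=\{(i,j):0\le i<p,\ 0\le i+pj<e\}
\]
has $e$ cells and lies in $p$ rows and $q$ columns. The homomorphism $(i,j)\mapsto i+pj\bmod e$ maps $Y$ bijectively onto $\mathbb Z/e\mathbb Z$. So the translates of $Y$ by its kernel tile $\mathbb Z^2$. At most $(m+2p)(n+2q)/e$ of these tiles meet $C$.

Keep one tile of $C$ at a time in fast memory. For each $k$, load the $p$ entries of column $k$ of $A$ that the tile needs. Then pass the $q$ entries of row $k$ of $B$ through one more word. This uses $e+p+1\le M$ words, and costs at most $r(p+q)+2e$ per tile.
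\end{proof}

For $M=h^2+h+1$ the tile is an $h$-by-$h$ square, and this is the algorithm of \cite{DPRSV}. Theorem~\ref{thm:main} shows that its coefficient $2/h$ is optimal for large $h$. Rectangular tiles appear in \cite{COSMA}.

\subsection{Symmetric Rank-$k$ Update}

Computing the lower triangle of $C+AA^T$ falls in the symmetric case, with $T=0$.

\begin{corollary}\label{cor:syrk}
The minimum bandwidth cost of SYRK with a dense $n$-by-$r$ matrix $A$ is
\[
\frac{n^2r}{2\rs(M)}+O(n^2+nr).
\]
\end{corollary}

\begin{proof}
The lower bound uses $G=n(n-1)r/2$. For the upper bound, let $(p,q)$ attain the maximum in $\rs(M)$, and let $e$ be the numerator there. The graph on $q$ vertices in which $p$ chosen vertices are adjacent to all others has $pq-p(p+1)/2$ edges. Let $H$ be a subgraph of it with $e$ edges.

Wilson's theorem \cite{Wilson} states that the edges of the complete graph on $n'$ vertices can be partitioned into copies of $H$ whenever $n'$ is large enough, $e$ divides $\binom{n'}2$, and the greatest common divisor of the degrees of $H$ divides $n'-1$. Both divisibility conditions hold if $n'\equiv1\pmod{2e}$. So we can take $n\le n'\le n+O(1)$.

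Each copy of $H$ specifies at most $e$ off-diagonal entries of $C$. Keep them in fast memory. For each $k$, load the entries of column $k$ of $A$ at the $p$ chosen vertices, and pass the other $q-p$ entries through one more word. This uses at most $M$ words, and costs at most $rq+2e$ per copy. There are $\binom{n'}2/e$ copies. The diagonal of $C$ costs a further $O(nr)$.
\end{proof}

For $M=h(h+1)/2$ the graph $H$ is complete, and its copies are the triangle blocks of \cite{BELV,ABGKRV}.

\subsection{LU and Cholesky Factorization}

In LU the products are $L_{ik}U_{kj}$, so we are in the disjoint case. In Cholesky the off-diagonal products are $L_{ik}L_{jk}$ with $i>j>k$, so we are in the symmetric case. Each entry of a factor changes role at most once. Thus Theorem~\ref{thm:main} applies to dense and sparse factorizations, with $T$ at most the number of stored entries of the factors. Triangular solves belong to the disjoint case in the same way.

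\begin{corollary}
The minimum bandwidth costs of LU and Cholesky factorization of a dense $n$-by-$n$ matrix are, respectively,
\[
\frac{n^3}{3\rd(M)}+O(n^{5/2})\qquad\text{and}\qquad\frac{n^3}{6\rs(M)}+O(n^{5/2}).
\]
\end{corollary}

\begin{proof}
The lower bounds follow from $T\le n^2$, with $G=n^3/3-O(n^2)$ and $G=n^3/6-O(n^2)$. For the upper bounds, follow \cite{BELV} and use a right-looking factorization with panels of width $\lceil\sqrt n\,\rceil$. Perform the $O(\sqrt n)$ updates of the trailing matrix by Corollary~\ref{cor:mm} or \ref{cor:syrk}. Each costs its number of multiplications divided by $\rho$, plus $O(n^2)$. The remaining $O(n^{5/2})$ operations need $O(1)$ loads and stores each.
\end{proof}

\section{Attainability and Open Problems}\label{sec:open}

Table~\ref{tbl} compares the coefficients. Its last row is attained by the following computation. Let $M=h^2+h$ and let $A$ be $h$-by-$r$. Compute all $h^2$ entries of $AA^T$ separately, keeping them in fast memory and loading one column of $A$ at a time. Then $G=h^2r$ and $Q\le hr+h^2$, so $Q/G\to1/h=1/\rg(M)$ as $r\to\infty$. For other values of $M$, the same computation with the largest $h$ that fits comes within a factor $1+O(M^{-1/2})$ of the bound.

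\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}\hline
Computation & Previous lower bound & Theorem~\ref{thm:main} & Attained for\\ \hline\hline
Matrix multiplication & $2/\sqrt M$ \cite{SLLG,COSMA} & $1/\rd(M)$ & every $M$\\ \hline
LU & $2/\sqrt M$ \cite{Olivry,KwLU} & $1/\rd(M)$ & every $M$\\ \hline
SYRK, Cholesky & $\sqrt{2/M}$ \cite{BELV} & $1/\rs(M)$ & every $M$\\ \hline
Arbitrary operand overlap & $1/(8\sqrt M)$ \cite{BDHS} & $1/\rg(M)$ & $M=h^2+h$\\ \hline
\end{tabular}
\caption{Coefficient of $G$ in the bandwidth lower bound, for $M\ge M_0$. The last column refers to dense instances whose size tends to infinity.}\label{tbl}
\end{table}

The term $T$ cannot be dropped in the general case. To see this, form vectors $x_1,x_2,\dots$ of length $2n$ by a recurrence. The entries of $x_{t+1}$ are the results $c(t,t-s)$ and $c(t-s,t)$ for $1\le s\le n$, where $c(i,j)$ accumulates $g_{ijk}(x_i(k),x_j(k))$ over all $k$. A fast memory of $M=2n(n+2)$ words holds all the vectors needed at one time. Each new vector then takes $4n^2$ evaluations, $2n$ stores and no loads. So $Q$ is about $G/\sqrt{2M}$, which is below $G/\sqrt M$. We do not know the best coefficient in a bound that omits $T$, with or without Assumption 3.

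Our proof says nothing beyond Proposition~\ref{prop:first} when $M<M_0$. The constant $M_0$ is effective, but we have not computed it, and three successive uses of Lemma~\ref{lem:rigid} make it very large. We conjecture that Theorem~\ref{thm:main} holds for all $M\ge3$. The exact coefficient for arbitrary overlap is also open for general $M$. Finally, our argument does not cover algorithms that discard temporary operands in large numbers, such as some of those that apply orthogonal transformations.

\end{document}
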